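# On the High-SNR Capacity Region of Multi-Hop Non-Coherent Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study wireless networks with relays and any number of messages, whose nodes know the statistics of a regular fading process but not its values. At high signal-to-noise ratio (SNR) the capacity region is, to first order, log log SNR times the network-coding region of a noiseless wired network that is read off from the topology. For arbitrary message demands we prove this when the fading has a white Gaussian component and interfering transmitters can reach one another. For unicast, multicast, multiple-access, private-message broadcast, and single-hop interference traffic neither condition is needed, the wired region is an explicit polytope, and the error is bounded in the SNR.

## 1 Introduction

This paper deals with a collection of nodes that share a fading medium. Each node may have several antennas, may originate and demand messages, and may relay any function of what it has heard. Some pairs of antennas do not hear each other. The gains between the remaining pairs form a stationary process that is *regular*, meaning that its differential entropy rate is finite. No node is told their values.

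A simple way to operate such a network is to rank the transmit antennas and give them widely separated powers. Every receive antenna decodes the strongest signal it hears and treats the others as noise. Time sharing between rankings turns the medium into a network of noiseless broadcast links, over which one runs a network code. This architecture forgoes beamforming, compress-and-forward, interference alignment, and computation over the air.

We show that, to first order, it nevertheless achieves the whole capacity region. Informally,

$$\mathcal C\approx \mathcal W\cdot\log\log \mathrm{SNR},\tag{1}$$

where $\mathcal W$ is the rate region of the noiseless network, optimized over the time sharing. For the classical traffic patterns we prove (1) to within a constant, for every topology and every regular fading law. Under two further conditions we prove it for *all* traffic patterns, including those for which no tight outer bound is known even on wired networks.

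The double-logarithmic growth was established by Lapidoth and Moser [1]. The closest earlier work is that of Lapidoth [2], who found the sum capacity of a single-hop network with a joint receiver: it is $\kappa^*\log\log\mathrm{SNR}+O(1)$, where $\kappa^*$ is the length of the longest "power chain." We borrow from [2] the layered powers and the idea of conditioning on the order of the input magnitudes. Koch and Kramer [3] bounded the constant term for the three-node relay channel.

Koetter, Effros, and Médard [4] proved that channel coding and network coding can be separated, for arbitrary demands, in networks of independent point-to-point channels. We use their method of emulating many copies of a code side by side. For broadcast and interference components, their upper and lower bounding models differ in general. When the gains are known, unicast and multicast capacities have been found to within a constant [5], [6], and layered schemes for multiple unicasts are known to be optimal up to logarithmic factors in several models [7]. The new ingredient here is an interactive emulation of the interfering channel that is exact to first order.

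Section 2 states the results. Section 3 proves them, and Section 4 gives examples and lists what remains open.

## 2 Channel Model and Main Results

There are finitely many nodes, a set $\mathcal T$ of $n_{\rm T}$ transmit antennas, and a set $\mathcal R$ of $n_{\rm R}$ receive antennas. Each antenna is owned by one node. A set $\mathcal Z\subset\mathcal R\times\mathcal T$ lists the pairs that do not hear each other, and we write

$$\mathcal T_r=\{t:(r,t)\notin\mathcal Z\},\qquad \mathcal R_t=\{r:(r,t)\notin\mathcal Z\}.$$

These sets are assumed nonempty. The outputs at time $k$ are

$$Y_k(r)=\sum_{t\in\mathcal T_r}H_k(r,t)X_k(t)+Z_k(r),\qquad r\in\mathcal R.\tag{2}$$

The $Z_k(r)$ are independent and identically distributed (IID) $\mathcal N_{\mathbb C}(0,1)$. The vectors $\mathbb H_k=\{H_k(r,t)\}_{(r,t)\notin\mathcal Z}$ form a stationary ergodic process with

$$\mathsf E\|\mathbb H_1\|^2<\infty,\qquad \bar h=\lim_{n\to\infty}\tfrac1n h(\mathbb H_1,\dots,\mathbb H_n)>-\infty.\tag{3}$$

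Message $M_i$, $i=1,\dots,K$, is uniform on a finite set $\mathcal M_i$. It originates at a node $s_i$ and is demanded by a set of nodes $\mathcal D_i\not\subseteq\{s_i\}$. The messages, the fading, and the noise are mutually independent.

In a code of length $n$, the input $X_k(t)$ is a function of the messages and past outputs of the owner of $t$, and

$$\frac1n\sum_{k=1}^n\mathsf E\|\mathbf X_k\|^2\le\mathcal E.\tag{4}$$

Each destination decodes from its own messages and outputs. The capacity region $\mathcal C(\mathcal E)$ is the closure of the set of rate vectors $\mathbf R$ achievable with vanishing average error probability. Logarithms are natural, and

$$\ell=\log\log\mathcal E.$$

The symbols $c,c_1,c_2,\dots$ denote constants that depend only on the topology and the fading law.

**Definition 1.** An *order* $\tau$ is a listing of all the elements of $\mathcal T$. Let $\mathcal B_\tau(t)$ be the set of $r$ for which $t$ is the first element of $\mathcal T_r$ in $\tau$. A *link* is a pair $(t,\mathcal B)$ with $\mathcal B=\mathcal B_\tau(t)\ne\emptyset$ for some $\tau$. It conveys the same data, without error, from the owner of $t$ to all owners of antennas in $\mathcal B$. A distribution $p$ on orders gives this link the capacity

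$$z_p(t,\mathcal B)=p\{\tau:\mathcal B_\tau(t)=\mathcal B\}.$$

In particular, $(t,\mathcal R_t)$ is always a link: list $t$ first. A node *reaches* another if they coincide or a directed path of links leads from the first to the second.

A *protocol* on this wired network is a finite list of steps. In each step a prescribed link carries a symbol from a prescribed finite alphabet, computed from the sender's messages and the symbols it has already received. The *load* of a link is the sum of the logarithms of the alphabet sizes used on it.

We write $\mathbf R\in\mathcal W(p)$ if for every $\epsilon>0$ there are a $\lambda\ge1/\epsilon$ and a protocol with $\log|\mathcal M_i|\ge\lambda(R_i-\epsilon)$, loads at most $\lambda z_p$, and error probability at most $\epsilon$. This is the usual network-coding capacity region: a block code is a protocol, and a protocol can be pipelined into a block code as in Section 3.3. Let $\mathcal W$ be the closure of $\bigcup_p\mathcal W(p)$. It does not depend on the fading law.

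Our main result is a separation theorem.

**Theorem 2.** *Suppose that*

*(A) $\mathbb H_k=\mathbb G_k+\sigma\tilde{\mathbb H}_k$, where $\sigma>0$, the process $\{\mathbb G_k\}$ is stationary with finite second moment, and the entries of $\{\tilde{\mathbb H}_k\}$ are IID $\mathcal N_{\mathbb C}(0,1)$ and independent of $\{\mathbb G_k\}$;*

*(B) whenever two transmit antennas are heard by a common receive antenna, their owners reach each other.*

*Then, for arbitrary message demands and all sufficiently large $\mathcal E$,*

$$(\ell-c)\,\mathcal W\ \subseteq\ \mathcal C(\mathcal E)\ \subseteq\ (\ell+c\log\ell)\,\mathcal W.\tag{5}$$

Condition (A) holds for every Rayleigh or Ricean fading process whose spectral density matrix is bounded below by a positive multiple of the identity. Examples are nonsingular memoryless fading and independent Gauss–Markov gains. Condition (B) holds whenever hearing between nodes is mutual, and in every strongly connected network.

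For many traffic patterns more can be said. Given a set $\Omega$ of nodes, let $R(\Omega)$ be the sum of the $R_i$ with $s_i\in\Omega$ and $\mathcal D_i\not\subseteq\Omega$. A link $(t,\mathcal B)$ *crosses* $\Omega$ if $t$ is owned inside $\Omega$ and some element of $\mathcal B$ is owned outside. Let $z_p(\Omega)$ be the total capacity of the crossing links, and define the polytope

$$\mathcal W_{\rm cut}=\{\mathbf R\ge0:\ \text{for some }p,\ R(\Omega)\le z_p(\Omega)\text{ for all }\Omega\}.$$

**Theorem 3.** *For every network satisfying (3) and all sufficiently large $\mathcal E$,*

$$(\ell-c)\,\mathcal W\ \subseteq\ \mathcal C(\mathcal E)\ \subseteq\ (\ell+c)\,\mathcal W_{\rm cut}.\tag{6}$$

*Moreover, $\mathcal W=\mathcal W_{\rm cut}$, so that (6) determines the capacity region to within a constant, in each of the following cases:*

*(i) all messages have the same destination set;*

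*(ii) all messages have the same source, and each has one destination;*

*(iii) no node both transmits and receives, and each message has one destination.*

The inner bounds hold even under the peak constraint $\|\mathbf X_k\|^2\le\mathcal E$, with decoders that each observe only the magnitude of one output.

**Corollary 4.** *In any relay network satisfying (3), the capacity from a node $s$ to a node $d$ is $\kappa\log\log\mathcal E+O(1)$, where*

$$\kappa=\max_p\ \min_{\Omega:\ s\in\Omega,\ d\notin\Omega}z_p(\Omega).\tag{7}$$

Suppose that $s$ owns all of $\mathcal T$ and $d$ all of $\mathcal R$. Then (7) is the largest number of nonempty sets $\mathcal B_\tau(t)$ in a single order, which is the integer $\kappa^*$ of [2]. With relays, $\kappa$ need not be an integer; see Section 4.

## 3 Proofs of Theorems 2 and 3

We prove the two converses and then the common direct part. Two simple tools will each be used twice.

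The first absorbs additive terms. Let $p_0$ be uniform on orders, so that $z_{p_0}\ge1/n_{\rm T}!$ on every link. Given $p$ and $\gamma>0$, put $\gamma'=\gamma\, n_{\rm T}!$ and $p'=(\ell p+\gamma'p_0)/(\ell+\gamma')$. Then

$$\ell z_p+\gamma\le(\ell+\gamma')\,z_{p'}\quad\text{on every link.}\tag{8}$$

The second is an outer code.

**Lemma 5.** *Let $0<\epsilon<1/4$. Suppose that a scheme, when fed $N$ independent uniform message vectors, delivers all but at most $2\epsilon N$ of them correctly with probability tending to one as $N\to\infty$. Then it can convey messages of at least $N\big((1-2\epsilon)\log|\mathcal M_i|-\log4\big)$ nats with vanishing error probability.*

*Proof.* For each $i$, draw $\lceil|\mathcal M_i|^{(1-2\epsilon)N}4^{-N}\rceil$ independent uniform words from $\mathcal M_i^N$. A destination looks for a unique word within Hamming distance $2\epsilon N$ of what it received. A word that was not sent is independent of the received one, so it qualifies with probability at most $2^N|\mathcal M_i|^{-(1-2\epsilon)N}$. The union bound over such words gives $2^{-N}$. □

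### 3.1 The Cut-Set Converse

Fix a large $\mathcal E$ and a sequence of codes achieving $\mathbf R$. Define the *levels*

$$U_k(t)=\big\lfloor\log\max\{1,|X_k(t)|^2\}\big\rfloor,\qquad V_k(r)=\max_{t\in\mathcal T_r}U_k(t).$$

Let $\tau_k$ list the antennas by decreasing $U_k(t)$, with ties broken by a fixed numbering. Then

$$V_k(r)=U_k(t)\quad\text{for }r\in\mathcal B_{\tau_k}(t).\tag{9}$$

Let $p_n$ be the average over $k\le n$ of the law of $\tau_k$. Passing to a subsequence, we may assume that $p_n\to p$.

Put $\Lambda=\lceil\log\mathcal E\rceil$, and write $U_k=U_k^\circ+U_k^+$ with $U_k^\circ=\min\{U_k,\Lambda\}$. Markov's inequality and (4) give

$$\frac1n\sum_k\mathsf E\,U_k^+(t)=\frac1n\sum_k\sum_{i\ge1}\Pr\big[|X_k(t)|^2\ge e^{\Lambda+i}\big]\le1.\tag{10}$$

Let $F_k$ comprise all the messages and all the fading and noise before time $k$. It determines $\mathbf X_k$ and all earlier outputs. The next lemma says that the outputs reveal little beyond the levels $V_k$.

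**Lemma 6.** *For every $\mathcal A\subseteq\mathcal R$ and every $k$,*

$$I\big(F_k;Y_k(\mathcal A)\,\big|\,V_k(\mathcal A)\big)\le c_1.$$

*Proof.* Compare the law of $(\mathbb H_k,\mathbf Z_k)$ given $F_k$ with the reference law under which all entries are IID $\mathcal N_{\mathbb C}(0,1)$. The relative entropy, averaged over $F_k$, is

$$|\mathcal Z^c|\log\pi+\mathsf E\|\mathbb H_1\|^2-h(\mathbb H_k|\mathbb H_1^{k-1})\ \le\ D_0,$$

where $D_0=|\mathcal Z^c|\log\pi+\mathsf E\|\mathbb H_1\|^2-\bar h$.

Fix $F_k$ and apply the map (2) to both laws. Under the reference law the outputs are independent centered Gaussians of variances $1+\sum_{t\in\mathcal T_r}|X_k(t)|^2$. Such a variance lies between $e^{V_k(r)}$ and $\beta e^{V_k(r)}$, where $\beta=1+e\,n_{\rm T}$. Hence the corresponding density is at most $\beta$ times that of $\mathcal N_{\mathbb C}(0,\beta e^{V_k(r)})$. By data processing,

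$$\mathsf E\,D\Big(P_{Y_k(\mathcal A)|F_k}\,\Big\|\,\prod_{r\in\mathcal A}\mathcal N_{\mathbb C}\big(0,\beta e^{V_k(r)}\big)\Big)\le D_0+n_{\rm R}\log\beta.$$

The product law depends on $F_k$ only through $V_k(\mathcal A)$. The left-hand side therefore bounds the conditional mutual information from above, as in the duality bound of [1]. □

Fix $\Omega$, and let $\mathcal A$ be the set of receive antennas owned outside $\Omega$. Let $M_\Omega$ and $M_{\Omega^c}$ be the messages originating inside and outside $\Omega$. Put $S_k=(M_{\Omega^c},Y_1^{k-1}(\mathcal A))$. Since $(M_\Omega,S_k)$ is a function of $F_k$, Fano's inequality and Lemma 6 yield

$$n\big(R(\Omega)-o(1)\big)\le\sum_kI\big(M_\Omega;Y_k(\mathcal A)|S_k\big)\le\sum_kH\big(V_k(\mathcal A)|S_k\big)+nc_1.\tag{11}$$

The inputs of the nodes outside $\Omega$ are functions of $S_k$. Let $\mathcal T(\tau)$ be the set of $t$ for which $(t,\mathcal B_\tau(t))$ crosses $\Omega$. By (9), once $S_k$ and $\tau_k=\tau$ are given, $V_k(\mathcal A)$ is determined by the levels of the antennas in $\mathcal T(\tau)$. Thus

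$$H\big(V_k(\mathcal A)|S_k\big)\le\log n_{\rm T}!+\sum_\tau\Pr[\tau_k=\tau]\sum_{t\in\mathcal T(\tau)}H\big(U_k(t)|\tau_k=\tau\big).$$

Comparison with the geometric law $(1-e^{-1/\Lambda})e^{-u/\Lambda}$ gives

$$H\big(U_k(t)|\tau_k=\tau\big)\le\log(2\Lambda)+\Lambda^{-1}\mathsf E[U_k(t)|\tau_k=\tau].$$

The time average of $\mathsf E|\mathcal T(\tau_k)|$ is $z_{p_n}(\Omega)$, and by (10) that of $\mathsf E\,U_k(t)$ is at most $\Lambda+1$. Letting $n\to\infty$ in (11), we obtain

$$R(\Omega)\le\ell\,z_p(\Omega)+c_2,$$

with the same $p$ for all $\Omega$.

If some link crosses $\Omega$, then (8) with $\gamma=c_2$ gives $R(\Omega)\le(\ell+c)z_{p'}(\Omega)$. If none does, then no antenna outside $\Omega$ hears one inside. In that case $M_\Omega$ is independent of $(M_{\Omega^c},Y_1^n(\mathcal A))$, and $R(\Omega)=0$. This proves the outer bound in (6).

### 3.2 The Converse for Arbitrary Demands

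We now assume (A) and (B). Cut-set bounds are not tight in general, so we shall instead run the given wireless code on the wired network.

There are two difficulties. The code may depend on its observations in any way, and its length is unbounded at fixed $\mathcal E$, so we cannot afford a fixed error per symbol in the law of the outputs. Also, a receiver must learn the largest of several levels while the links have room for only one of them. The next two lemmas address these difficulties in turn.

Fix a receive antenna $r$ and an input $\mathbf x$ with levels $u(t)$. Add a dummy index $0$, with $x(0)=1$ and $u(0)=0$, to represent the noise. Let $v=\max_{t\in\mathcal T_r}u(t)$ and $\xi(t)=x(t)e^{-u(t)/2}$, so that $|\xi(t)|<\sqrt e$. For $j\ge1$ the *sketch* $Q_j(\mathbf x)$ consists of

- the real and imaginary parts of $\xi(t)$, $t\in\mathcal T_r$, rounded down to multiples of $2^{-j}$;
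- the answers to the questions "is $u(t)\ge u(t')+i$?" for $t,t'\in\mathcal T_r\cup\{0\}$ and $i=0,\dots,2j$.

The sketch $Q_j$ determines $Q_1,\dots,Q_{j-1}$. It also determines $\min\{v-u(t),2j\}$ for every $t\in\mathcal T_r\cup\{0\}$.

**Lemma 7.** *Let $\Theta,\Theta'$ be independent and uniform on $(0,1)$. There are measurable functions $J=J(\mathbf g,\Theta)\ge1$ and $\phi$ such that, for all $\mathbf g\in\mathbb C^{\mathcal T_r}$ and all $\mathbf x$,*

$$e^{v/2}\phi\big(\mathbf g,\Theta,\Theta',Q_J(\mathbf x)\big)\sim\mathcal N_{\mathbb C}\Big(\sum_{t\in\mathcal T_r}g(t)x(t),\ 1+\sigma^2\sum_{t\in\mathcal T_r}|x(t)|^2\Big),\tag{12}$$

*and $\mathsf EJ\le c_3+\log_2(1+\|\mathbf g\|_1)$.*

*Proof.* We sample from increasing lower envelopes, a device familiar from perfect simulation [8]. Put $a(t)=x(t)e^{-v/2}$. The law required of $\phi$ is Gaussian, with density $f_{\mathbf x}$, say, and with mean and variance

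$$\mu=\sum_{t\in\mathcal T_r}g(t)a(t),\qquad w=|a(0)|^2+\sigma^2\sum_{t\in\mathcal T_r}|a(t)|^2.$$

Some $t\in\mathcal T_r\cup\{0\}$ has $|a(t)|\ge1$, so

$$\min\{1,\sigma^2\}\le w\le1+e\sigma^2n_{\rm T}.\tag{13}$$

Suppose that $Q_j(\mathbf x')=Q_j(\mathbf x)$. For each $t$, the gaps $v-u(t)$ and $v'-u'(t)$ are either equal or both at least $2j$. In either case $|a(t)-a'(t)|\le4\cdot2^{-j}$. Hence $|\mu-\mu'|$ and $|w-w'|$ are at most a constant times

$$\eta_j=(1+\|\mathbf g\|_1)2^{-j}.$$

If $\eta_j\le1$, it follows from (13) that

$$\log\frac{f_{\mathbf x'}(y)}{f_{\mathbf x}(y)}=\log\frac w{w'}+\frac{|y-\mu|^2}{w}-\frac{|y-\mu'|^2}{w'}\ge-c_4\eta_j\big(1+|y-\mu|^2\big).$$

Let $f_j$ be the pointwise infimum of $f_{\mathbf x'}$ over all $\mathbf x'$ with $Q_j(\mathbf x')=Q_j(\mathbf x)$. It depends on $\mathbf x$ only through $Q_j(\mathbf x)$. It is upper semicontinuous in $(\mathbf g,y)$, and hence measurable. With $f_0=0$ we have $f_0\le f_1\le\dots\le f_{\mathbf x}$. The last display and $e^{-s}\ge1-s$ give

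$$m_j:=\int f_j\ \ge\ 1-c_5\eta_j.$$

Taking $c_5\ge1$ makes this true for $\eta_j>1$ as well. In particular, $\sum_j(f_j-f_{j-1})=f_{\mathbf x}$ almost everywhere.

Let $J$ be the least $j\ge1$ with $\Theta\le1-c_5\eta_j$. Since $\Pr[J>j]\le c_5\eta_j$, its mean obeys the stated bound. Let $I$ be the least $i$ with $\Theta\le m_i$. Then $I\le J$, so $I$, $f_I$, and $f_{I-1}$ are determined by $(\mathbf g,\Theta,Q_J(\mathbf x))$. Use $\Theta'$ to draw $\phi$ from the density $(f_I-f_{I-1})/(m_I-m_{I-1})$. Because $\Pr[I=i]=m_i-m_{i-1}$, the result has density $f_{\mathbf x}$. □

**Lemma 8.** *Let $b\ge2$. Two parties with common randomness each hold a list of $N$ integers of $b$ bits. For large $N$ they can compare the lists entry by entry, using a protocol with prescribed message lengths and at most $c_0N\log b$ bits, where $c_0$ is an absolute constant. The probability that any answer is wrong tends to zero as $N\to\infty$, uniformly in the lists.*

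This combines binary search with the amortized equality testing of Feder, Kushilevitz, Naor, and Nisan [9]. A proof is given in Appendix A.

Take the codes and the distribution $p$ of Section 3.1. Fix $\epsilon\in(0,1/4)$, and take $n$ so large that the error probability is at most $\epsilon$ and $z_{p_n}\le z_p+1/\ell$ on every link.

Consider the following *ideal experiment*, consisting of $N$ independent runs of this code. Each run has its own messages, its own realization of $\{\mathbb G_k\}$, and its own pair $(\Theta,\Theta')$ for every $(k,r)$. The output $Y_k(r)$ is generated by (12), with $\mathbf g$ the $r$-th row of $\mathbb G_k$. By (A), the true outputs at time $k$ are conditionally independent, with the laws (12), given the whole process $\mathbb G$, the messages, and the past outputs. Each run therefore has exactly the law of the code on the wireless network.

We reproduce this experiment on the wired network, with all the $\mathbb G_k,\Theta,\Theta'$ as common randomness. The precisions $J$ are then known to every node. By (B), the owner of an antenna in $\mathcal T_r$ can send *control bits* along a simple path to the owner of any other antenna in $\mathcal T_r$. It can also send them to the owner of $r$.

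At the start of stage $k$, each node knows its past outputs in all $N$ runs, and hence its current inputs. The stage has three steps.

1. For every $r$ and $t\in\mathcal T_r$, the owner of $t$ sends the $N$ values of $U_k^+(t)$, in unary, to the owners of $r$ and of the antennas in $\mathcal T_r$.

2. For every $r$, the owners of the antennas in $\mathcal T_r$ compute the $N$ sketches $Q_J(\mathbf X_k)$ and share them with each other and with the owner of $r$. Entries involving only one real antenna are computed locally. Every other entry asks whether
$$U_k^\circ(t)\ \ge\ U_k(t')+i-U_k^+(t).$$
The owner of $t'$ knows the right-hand side and may clip it to $\{0,\dots,\Lambda+1\}$. These questions are answered by Lemma 8, applied once for each $(r,t,t')$ to all runs together, with $b=\lceil\log_2(\Lambda+2)\rceil=O(\ell)$.

3. From the sketches, the owner of $t$ knows $\mathcal B_{\tau_k}(t)$ in every run. It announces these sets on the link $(t,\mathcal R_t)$. On each link $(t,\mathcal B)$ it then sends, in order, the values $U_k^\circ(t)$ of the runs in which $\mathcal B_{\tau_k}(t)=\mathcal B$.

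By (9), the owner of $r$ now knows $V_k(r)$ as well as the sketch. It computes $Y_k(r)$ from (12).

A protocol must have prescribed message lengths, so we fix budgets and pad with dummy entries. We allow

- $N(2+\mathsf E\,U_k^+(t))$ bits for each message in Step 1;
- $c_6N$ comparisons for each $(r,t,t')$, and $c_6N$ bits for each remaining control message;
- $N\big(\Pr[\mathcal B_{\tau_k}(t)=\mathcal B]+1/\ell\big)$ values of $U_k^\circ(t)$ on the link $(t,\mathcal B)$.

By Lemma 7 and the finite second moment of $\mathbb G_k$, the mean of $J$ is bounded by a constant. We can therefore choose $c_6$ so that every budget exceeds the mean demand in the ideal experiment by a positive multiple of $N$.

The protocol agrees with the ideal experiment until a budget is first exceeded or a comparison first errs. For fixed $n$, the probability of either event tends to zero as $N\to\infty$, by the law of large numbers across runs and by Lemma 8. With probability tending to one, all but $2\epsilon N$ runs are therefore decoded correctly.

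By (10) and Lemma 8, the control bits of all $n$ stages put a load of at most $c_7nN\log\ell$ on any link. The total load of a link is thus at most

$$nN\big[(z_p+2/\ell)\log(\Lambda+1)+c_7\log\ell\big]\le nN\big[\ell z_p+c_8\log\ell\big]\le nN(\ell+c\log\ell)\,z_{p'}.$$

Here $p'$ comes from (8) and does not depend on $n$, $N$, or $\epsilon$.

Apply Lemma 5, and fix the common randomness at a value for which the error probability is at most its average. Letting $N\to\infty$, then $n\to\infty$, and then $\epsilon\to0$ shows that

$$\mathbf R/(\ell+c\log\ell)\in\mathcal W(p').$$

This proves the outer bound in (5).

**Note 9.** The proof is unchanged if the whole process $\{\mathbb G_k\}$ is revealed in advance to all nodes. Global channel estimates with a fixed white Gaussian error therefore do not enlarge the first-order region.

### 3.3 The Direct Part

Here we assume only (3). Put $\Delta=n_{\rm T}^{-1}\log(\mathcal E/n_{\rm T})$. For an order $\tau=(t_1,\dots,t_{n_{\rm T}})$, give the antennas independent random codebooks with IID circularly symmetric entries such that

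$$\log|X(t_j)|^2\sim\mathrm{Uniform}\big[(n_{\rm T}-j)\Delta,\ (n_{\rm T}-j+1)\Delta\big].$$

Then $\|\mathbf X\|^2\le\mathcal E$ and $|X(t_1)|\ge\dots\ge|X(t_{n_{\rm T}})|\ge1$.

**Lemma 10.** *With these codebooks, all antennas $t$ can simultaneously convey an index of any rate below $\log\Delta-c_9$ to every $r\in\mathcal B_\tau(t)$, with error probability vanishing in the blocklength. The indices may be chosen in any way that is independent of the codebooks.*

*Proof.* Let $r\in\mathcal B_\tau(t)$. By (3) and subadditivity, $H(r,t)$ has finite differential entropy. Put $L=\log|H(r,t)|^2$. Comparison with the density $\exp(-\frac12\big|\log|y|^2\big|)/(4\pi|y|^2)$ on $\mathbb C$ gives

$$h\big(H(r,t)\big)\le\log4\pi+\tfrac32\mathsf EL^+-\tfrac12\mathsf EL^-,$$

so $\mathsf EL>-\infty$.

Now let $\Gamma=\log|Y(r)|^2-\log|X(t)|^2$. No signal heard at $r$ has larger magnitude than $X(t)$, so

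$$e^{\Gamma/2}\le\sum_{t'\in\mathcal T_r}|H(r,t')|+|Z(r)|.$$

This bounds $\mathsf E\Gamma^+$ by a constant. For a uniform phase $\theta$, Jensen's formula gives $\mathsf E\log|ae^{\mathrm i\theta}+a'|\ge\log|a|$. Averaging over the phase of $X(t)$ therefore gives $\mathsf E\Gamma\ge\mathsf EL$. It follows that $\mathsf E|\Gamma|<\alpha$ for some constant $\alpha$.

With blocklength $m$, the decoder at $r$ looks for a unique codeword $x_1^m$ of antenna $t$ such that

$$\sum_{k=1}^m\Big|\log|Y_k(r)|^2-\log|x_k|^2\Big|\le m\alpha.$$

The transmitted symbols are IID and independent of the fading and noise. By the ergodic theorem, the correct codeword passes this test with probability tending to one. Any other codeword is independent of the output. By the formula for the volume of a 1-norm ball, it passes with probability at most

$$\frac{(2m\alpha)^m}{m!\,\Delta^m}\le\Big(\frac{2e\alpha}{\Delta}\Big)^m.$$

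The union bound proves the lemma with $c_9=\log(2e\alpha)$. □

Put $\rho=\log\Delta-c_9-1$, so that $\rho\ge\ell-c>0$ for large $\mathcal E$. Let $\mathbf R\in\mathcal W(p)$, and take a protocol with parameters $\epsilon,\lambda$ and with $S$ steps.

We run $F$ batches of $N$ copies of the protocol over $F+S-1$ frames. In frame $f$, step $s$ is performed for batch $f-s+1$, if that batch exists. The data that a link must carry in a frame is then known to its sender when the frame begins, and amounts to at most $N\lambda z_p(t,\mathcal B)$ nats.

Divide each frame into subframes, one of length $\lceil N\lambda p(\tau)/\rho\rceil$ for each order $\tau$. Split the data of $(t,\mathcal B)$ among the orders with $\mathcal B_\tau(t)=\mathcal B$, in proportion to $p(\tau)$. Use fresh codebooks in every subframe. By Lemma 10, all the data is delivered with probability tending to one as $N\to\infty$.

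Applying Lemma 5 to each batch and fixing good codebooks achieves the rates

$$\frac{F}{F+S-1}\,\rho\Big((1-2\epsilon)(R_i-\epsilon)-\frac{\log4}{\lambda}\Big)^+.$$

Letting $F\to\infty$ and then $\epsilon\to0$ gives $\rho\mathbf R\in\mathcal C(\mathcal E)$. This proves the inner bounds in (5) and (6), and completes the proof of Theorem 2.

It remains to show that $\mathcal W=\mathcal W_{\rm cut}$ in cases (i)–(iii). Letting $\mathcal E\to\infty$ in (6) gives $\mathcal W\subseteq\mathcal W_{\rm cut}$. Conversely, suppose that $R(\Omega)\le z_p(\Omega)$ for all $\Omega$.

Replace each link by an auxiliary vertex, with one edge from the sender and one edge to each recipient, all of the link's capacity. A cut of this graph whose original nodes are $\Omega$ has capacity at least $z_p(\Omega)$, so $\mathbf R$ meets the graph's cut-set inequalities. A code on the graph gives a protocol on the links, because every recipient can do the work of the auxiliary vertex.

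In case (i) we use the multi-source multicast theorem [10], [11], [6, Section II]: in a directed graph of noiseless edges whose messages all have the same destination set, every rate vector meeting the cut-set inequalities lies in the capacity region.

In case (ii), join the destination of message $i$ to a new sink by an edge of capacity $R_i$, and apply the max-flow min-cut theorem.

In case (iii), fix a source $s$ and a set $\Omega\ni s$, and remove all other transmitting nodes from $\Omega$. The removed nodes have no receive antennas, so the new set is crossed by exactly those links of $s$ that crossed $\Omega$. Hence the messages of $s$ meet the cut-set inequalities using the links of $s$ alone, and case (ii) applies to each source separately. This completes the proof of Theorem 3.

## 4 Discussion and Summary

At high SNR, an antenna subject to regular fading learns the level of the strongest signal it hears and only a bounded amount besides. The theorems turn this into a reduction of the wireless network to a wired one. We record three consequences.

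*Interference networks.* Consider $K$ single-antenna pairs in which each receiver hears its own transmitter. Draw an arc $j\to i$ when receiver $i$ also hears transmitter $j\neq i$. An order serves user $i$ exactly when $i$ precedes all its in-neighbors. A set of users can thus be served together exactly when it contains no directed cycle. By Theorem 3, the capacity region is within a constant of $\log\log\mathcal E$ times the convex hull of the indicator vectors of the acyclic sets.

*Routing and reciprocity.* Call $(r_1,t_1),\dots,(r_m,t_m)$ a *chain matching* if each $r_j$ hears $t_j$ but none of $t_1,\dots,t_{j-1}$. Then $\kappa$ in (7) is the largest value of an $s$–$d$ flow whose loads on the pairs $(r,t)$ form a convex combination of chain matchings.

Indeed, by the graph of Section 3.3, $\kappa$ is a maximum flow. Draw $\tau$ from $p$, and let each $t$ select at most one $r\in\mathcal B_\tau(t)$, with probability equal to the fraction of that link's capacity routed to $r$. This produces a random chain matching with the required means. Conversely, a chain matching is served by any order beginning with $t_1,\dots,t_m$.

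A chain matching read backwards is a chain matching of the network in which transmit and receive antennas exchange roles. The capacity from $s$ to $d$ therefore equals, to within a constant, the capacity from $d$ to $s$ in the reversed network.

*A fractional coefficient.* Take four relays, each with one receive and one transmit antenna. The source has three antennas, heard by the relay sets $\{3,4\}$, $\{2,3,4\}$, and $\{1,2,4\}$. The destination has three antennas, which hear $\{1,2\}$, $\{1,2,4\}$, and $\{2,3,4\}$. All other gains are zero.

On either hop, every pair of relays is served by some chain matching. The only triples so served are $123$ and $124$ on the first hop, and $134$ and $234$ on the second. A flow of value $\kappa$ must use triples at least a fraction $\kappa-2$ of the time on each hop. Every relay then carries at least $\kappa-2$, so $\kappa\ge4(\kappa-2)$. Mixing $123,124,34$ equally on the first hop and $134,234,12$ on the second attains equality. Thus

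$$C=\tfrac83\log\log\mathcal E+O(1).$$

Every cut of this network contains a power chain of length three, so applying [2] to each cut separately gives only the bound $3$.

For general demands we have not computed $\mathcal W$, and doing so would solve wired network coding: every directed graph with unit capacities arises by giving each edge its own pair of antennas. We do not know whether (A) and (B) can be removed from Theorem 2, or whether its term $\log\ell$, which is the cost of the comparisons, can be replaced by a constant. Non-regular fading, for which Lemma 6 fails, is not covered.

## A On Comparing Many Pairs of Integers

We prove Lemma 8. Binary search finds the longest common prefix of two $b$-bit strings with $\lceil\log_2(b+1)\rceil$ equality tests, and exchanging the next bit settles the comparison. It therefore suffices to test $N$ pairs of $b$-bit strings for equality with $O(N)$ bits and vanishing error probability.

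We use one fact about hashing. If the second party has a list of at most $2^m$ candidates containing the first party's string, then $m+m'$ shared random parities of that string identify it, except with probability $2^{-m'}$.

Initially all pairs are *live*. In round $i=1,\dots,\lceil\log_2b\rceil$, the parties apply a fresh shared random parity to each live pair. A pair whose two parities differ is *exposed* and ceases to be live.

An unequal pair is exposed in round $i$ with probability $2^{-i}$ and survives all rounds with probability at most $1/b$, independently of the other pairs. Put $\theta_i=2^{1-i}$. By Hoeffding's inequality, with probability tending to one uniformly in the inputs, at most $\theta_iN$ pairs are exposed in each round $i$, and at most $2N/b$ unequal pairs survive.

The number of subsets of $\{1,\dots,N\}$ of size at most $\theta_iN$ is at most

$$(e/\theta_i)^{\theta_iN}\le2^{(i+1)\theta_iN}.$$

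In round $i$ the first party can thus convey its vector of parities by sending $\lceil(i+2)\theta_iN\rceil$ hash bits. The second party names the exposed set with the same number of bits. Since $\sum_i(i+2)\theta_i<\infty$, all the rounds together cost $O(N)$ bits.

After the last round, the second party has at most $2^N\cdot2^{b\cdot2N/b}=2^{3N}$ candidates for the first party's live strings. A hash of $4N$ bits identifies them, and the second party announces the $N$ answers. For fixed $b$, the probability of every error event above tends to zero as $N\to\infty$. □
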